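\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dpr}{dp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\claim}[1]{\medskip\textbf{Claim #1.}}
\newcommand{\pclaim}[1]{\smallskip\noindent\emph{Proof of Claim #1.}}

\begin{document}
\title{The minimum number of disjoint pairs in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a $k$-uniform hypergraph with $n$ vertices and $m$ edges. In 1980, Ahlswede asked how few pairs of disjoint edges $H$ can have. We answer this question for every $k\ge3$, every $n\ge n_0(k)$ and every $m$: the minimum is attained by the first $m$ sets in the lexicographic order or in the colexicographic order. This extends the theorem of Ahlswede and Katona to all uniformities and proves the conjecture of Bollob\'as and Leader when $n$ is large in terms of $k$.
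\end{abstract}

\section{Introduction}
Write $[n]=\{1,\dots,n\}$. We identify a $k$-uniform hypergraph, or \emph{$k$-graph}, on $[n]$ with its edge set $H\subseteq\binom{[n]}k$. Its \emph{density} is $|H|/\binom nk$, and $d_H(v)$ is the number of edges containing the vertex $v$. Let $\dpr(H)$ be the number of unordered pairs of disjoint edges of $H$. We call $H$ \emph{optimal} if it minimizes $\dpr$ among the $k$-graphs on $[n]$ with $|H|$ edges.

A set $e$ precedes a set $f$ in the \emph{lexicographic order} if $\min(e\triangle f)\in e$, and in the \emph{colexicographic order} if $\max(e\triangle f)\in f$. Let $L_m$ and $C_m$ consist of the first $m$ members of $\binom{[n]}k$ in these two orders. Thus $L_m$ is a union of full stars and one partial star, while $C_m$ is a clique together with some edges at one further vertex.

The Erd\H os--Ko--Rado theorem~\cite{EKR} says that $\dpr(H)>0$ whenever $n\ge2k$ and $|H|>\binom{n-1}{k-1}$. The corresponding counting problem for non-uniform families was treated by Frankl~\cite{Fr} and by Ahlswede~\cite{Ah}, and Ahlswede asked for the minimum of $\dpr(H)$ over $k$-graphs of given order and size. This is the edge-isoperimetric problem for the Kneser graph. For $k=2$, Ahlswede and Katona~\cite{AK} had shown that $L_m$ or $C_m$ is always optimal. Bollob\'as and Leader~\cite{BL} conjectured that for every $k$ the minimum is attained by an \emph{$\ell$-ball} for some $\ell$, that is, by a $k$-graph $H$ satisfying
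\[
\{e:|e\cap[r]|\ge\ell\}\subseteq H\subseteq\{e:|e\cap[r+1]|\ge\ell\}
\]
for some $r$. Das, Gan and Sudakov~\cite{DGS} proved that $L_m$ is optimal when $m\le\binom nk-\binom{n-r}k$ and $n>108k^2r(k+r)$. Balogh, Das, Liu, Sharifzadeh and Tran~\cite{BDLST} reached the same conclusion for $n\ge Ck^2r^3$. For fixed $k\ge3$, these results concern densities $O(n^{-1/2})$ and, by complementation, $1-O(n^{-1/2})$. As far as we know, no density strictly between $0$ and $1$ had been settled as $n\to\infty$. For the related problem of Kleitman and West, which counts pairs of edges sharing $k-1$ vertices, see \cite{Ha,Ze}.

Our theorem covers every number of edges.

\begin{thm}\label{main}
For every $k\ge3$ there is an integer $n_0$ such that every $k$-graph $H$ with $n\ge n_0$ vertices and $m$ edges satisfies
\[
\dpr(H)\ge\min\{\dpr(L_m),\dpr(C_m)\}.
\]
Moreover, if $\delta>0$ and $n$ is large in terms of $k$ and $\delta$, then $L_m$ is optimal for $m\le(\frac12-\delta)\binom nk$, and $C_m$ is optimal for $m\ge(\frac12+\delta)\binom nk$.
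\end{thm}

The bound is attained for every $m$. Since $L_m$ is a $1$-ball and $C_m$ is a $k$-ball, the Bollob\'as--Leader conjecture holds for $n\ge n_0(k)$. Our proof gives no explicit value of $n_0$, and it leaves the conjecture open for smaller $n$.

We take an intermediate goal from the argument that Lu and Yuan~\cite{LY} used to obtain a spectral condition for perfect matchings in $3$-partite $3$-graphs. They describe an extremal graph by vertex weights, and they delete some vertices and duplicate others until the weights take two values on each class. Here the weights are the degrees, and our aim is again to show that they take two values. In the partite setting this follows from convexity in the weight distribution of one class. With a single class there is no such convexity, and we perturb the weight distribution slightly. This gives a first-order condition of a kind familiar from extremal problems for identically distributed summands; see Hoeffding and Shrikhande~\cite{HS} and the recent work of Chi, Sun and Wang~\cite{CSW} on the Erd\H os matching conjecture. The main new step is to recover the two values from this condition, using moment inequalities and an exponential change of measure.

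Section~2 contains some elementary estimates. In Section~3 we prove that extremal weights are two-valued, and in Section~4 we deduce Theorem~\ref{main}.

\section{Preliminaries}
Throughout, $k\ge3$ is fixed and
\[
w=2^{1/k}-1,\qquad q=\frac1{1+w}=2^{-1/k},\qquad p=1-q=wq.
\]
All terminating decimals below are exact numbers. We need the minimax theorem in the following form.

\begin{thm}[Sion, \cite{Si}]\label{sion}
Let $\Theta$ and $\mathcal P$ be compact convex subsets of topological vector spaces. Suppose that $F:\Theta\times\mathcal P\to\mathbb R$ is continuous, convex in the first variable and concave in the second. Then $\min_\Theta\max_{\mathcal P}F=\max_{\mathcal P}\min_\Theta F$.
\end{thm}

\begin{lemma}\label{const}
We have $w<0.26$, $kp>0.618$, $(1+1/k)q<1.06$,
\[
0.693+0.24/k\le kw\le0.694+0.347w,\qquad\text{and}\qquad(3k-1)w-2>0.0793.
\]
\end{lemma}

\begin{proof}
The first three quantities are monotone in $k\ge3$, and $k=3$ is the worst case. Let $\lambda=\ln2$. The bounds on $kw$ follow from $w\ge\frac\lambda k+\frac{\lambda^2}{2k^2}+\frac{\lambda^3}{6k^3}$ and $\frac\lambda k=\ln(1+w)\ge\frac{2w}{2+w}$. The former also gives
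\[
(3k-1)w\ge3\lambda+(0.027-0.074/k-0.056/k^2)/k,
\]
which exceeds $3\lambda>2.0794$ for $k\ge4$. For $k=3$ we have $8w>2.0793$.
\end{proof}

Let $P_0(c)=ce^{-c}$ and $P_{j+1}(c)=\int_0^cP_j$. Thus $P_1(c)=1-(1+c)e^{-c}$ and $P_0+2P_1+P_2=c$.

\begin{lemma}\label{calc}
For every $c\ge0$,
\begin{itemize}
\item[(i)] $P_1(c)\le0.3c$;
\item[(ii)] $(1+0.45e^{-c})P_1(c)\le0.325c$;
\item[(iii)] $e^{-c}P_2(c)\le0.0431c$;
\item[(iv)] $0.42c-c^2e^c/96\le0.56$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The only interior local maximum of $P_1(c)-0.3c$ has $ce^{-c}=0.3$ and $c>1.78$. Its value is $0.7-0.3(c+1/c)<0$.

(ii) Let $g$ be the left side minus the right side. Then $g''(c)=e^{-c}(1.45-c-1.8ce^{-c})$, and the last factor decreases and vanishes at some $c_0\in(0.8,1)$. We have $g(1.5)<-0.0009$ and $-0.0012<g'(1.5)<0$. Concavity gives $g<0$ on $[c_0,\infty)$. Since $g(0)=0$, convexity gives $g\le0$ on $[0,c_0]$.

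(iii) Maximizing the integrand over $c$, we get
\[
e^{-c}P_2(c)=c\int_0^1t(1-t)c^2e^{-c(1+t)}\,dt\le\frac{4c}{e^2}\int_0^1\frac{t(1-t)}{(1+t)^2}\,dt=\frac{4(3\ln2-2)}{e^2}\,c\le0.0431c.
\]

(iv) The function is concave. At $c=1.79$ its value is below $0.552$ and its derivative lies in $(-0.004,0)$.
\end{proof}

Put $\psi(x)=e^x-1-x$. For $\sigma\ge0$, let $R_0^\sigma(c)=e^{-c}\psi(\sigma c)$ and $R_{j+1}^\sigma(c)=\int_0^cR_j^\sigma$.

\begin{lemma}\label{psi}
Let $0\le\sigma\le8/5$, $B\ge0.736+0.126\sigma$ and $h>0$. Then
\begin{itemize}
\item[(i)] $R_1^\sigma(2h)\le B\psi(\sigma h)$ and $e^{-2h}R_1^\sigma(2h)\le\frac12B\psi(\sigma h)$;
\item[(ii)] $e^{-2h}R_2^\sigma(2h)\le1.41R_1^\sigma(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let
\[
g(x)=\frac{\psi(2x)}{2x(e^x-1)}=\frac{e^x-1}{2x}+\Bigl(\frac1x-\frac1{e^x-1}\Bigr),\qquad g(0)=1.
\]
Both summands are convex for $x>0$. For the second one, this is Lazarevi\'c's inequality $(\sinh y/y)^3\ge\cosh y$ with $y=x/2$. We claim that
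\begin{equation}\label{eq:g}
4ue^{-2u}g(\sigma u)\le0.736+0.126\sigma\qquad(u\ge0,\ 0\le\sigma\le8/5).
\end{equation}
By convexity, only the two extreme values of $\sigma$ need to be checked. For $\sigma=0$ the left side is at most $2/e$. For $\sigma=8/5$ it is at most $15/16$, provided that
\[
3(e^{9x/4}-e^{5x/4})-4\psi(2x)\ge0\qquad(x\ge0).
\]
All Taylor coefficients of this function from order $4$ on are positive, and the first six terms show that it is at least $x\pi(x)$, where
\[
\pi(x)=3-2.75x-0.62x^2+0.23x^3+0.29x^4+0.16x^5.
\]
The polynomial $\pi$ decreases on $[0,1]$, and $\pi(1+y)\ge0.31-1.34y+3.41y^2>0$ for $y\ge0$. This proves \eqref{eq:g}. Now
\[
R_1^\sigma(2h)=\int_0^h4ue^{-2u}g(\sigma u)\,\frac{d}{du}\psi(\sigma u)\,du,
\]
which gives the first bound. For the second, use $e^{-2h}\le e^{-2u}$ and apply \eqref{eq:g} to the pair $(2u,\sigma/2)$.

(ii) Since $\psi(x)=x^2\int_0^1(1-t)e^{tx}\,dt$, we have $\psi(2x)\le4e^x\psi(x)$, and $\psi(tx)\le t^2\psi(x)$ for $0\le t\le1$. These imply, respectively,
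\[
R_2^\sigma(2h)=4\int_0^h(h-u)R_0^\sigma(2u)\,du\le16e^{0.6h}R_2^\sigma(h)
\quad\text{and}\quad R_1^\sigma(th)\le t^3e^{(1-t)h}R_1^\sigma(h).
\]
As $R_2^\sigma(h)=h\int_0^1R_1^\sigma(th)\,dt$, it remains to note that
\[
16\int_0^1t^3he^{-(0.4+t)h}\,dt\le\frac{16}e\int_0^1\frac{t^3}{0.4+t}\,dt\le\frac{16}{e}\int_0^1\frac{t^2}{1.4}\,dt<1.41.\qedhere
\]
\end{proof}

\section{Two-valued weights}
Let $\mu$ be a probability measure on $[-2,2]$, which we think of as a distribution of vertex weights. Let $X,X',X_1,\dots,X_k$ be independent with law $\mu$, put $S=X_1+\dots+X_k$, and define
\[
\Phi(\mu)=\frac1k\min_{\theta\in\mathbb R}\E|S-\theta|-\frac12\E X^2.
\]
This functional is continuous under weak convergence. Let $\mu_+$ have mass $p$ at $1$ and mass $q$ at $-w$, and let $\mu_-$ be its reflection in $0$. Under $\mu_+$ we have $\E X=0$ and $\E X^2=w$, and $S$ takes its least value $-kw$ with probability $1/2$. Hence $\Phi(\mu_\pm)=w/2$. The next lemma is the heart of the paper.

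\begin{lemma}\label{two}
The only maximizers of $\Phi$ are $\mu_+$ and $\mu_-$.
\end{lemma}

Its proof uses an integral inequality. For a bounded random variable $T$ with an independent copy $T'$, write
\[
Z_T(c)=\E e^{-cT},\qquad N_T(c)=\tfrac12\E\bigl[(T-T')^2e^{-c(T+T')/2}\bigr].
\]

\begin{lemma}\label{integral}
Suppose that $0\le1-T\le8q/5$ and $\E T=\E T^2=p$. Put $\varepsilon=\E[T^2(1-T)]/p$ and $\gamma_0=\varepsilon/(6q)$. If $0<\varepsilon\le q^2(0.413-w)$, then
\[
\frac kq\int_0^\infty N_T(c)Z_T(c)^{-k-1}e^{-(1/2+\gamma_0)c}\,dc>1.
\]
\end{lemma}

We assume Lemma~\ref{integral} for now and prove it afterwards.

\begin{proof}[Proof of Lemma~\ref{two}]
A maximizer exists by compactness. Fix one, say $\mu$, and put $W=\E X^2$ and $s=kW$.

\claim1 We have $\supp\mu\subseteq[-1,1]$, $\E X=0$ and $W\ge w$. Furthermore, there is a real $\theta$ such that, with $Y=S-\theta$, $Y'=Y-X_1$ and $J(x)=\E|Y'+x|$,
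\begin{itemize}
\item[(i)] $J(x)\le s+(x^2-W)/2$ on $[-2,2]$, with equality on $\supp\mu$;
\item[(ii)] $\PP(Y'+x=0)=0$ and $J'(x)=\E\sgn(Y'+x)=x$ for all $x\in\supp\mu$.
\end{itemize}

\pclaim1
Let $\Theta$ be the interval of minimizers of $\theta\mapsto\E|S-\theta|$, and write $J_\theta$ for the function $J$ defined by $\theta$. For a probability measure $\nu$ on $[-2,2]$, set
\[
F(\theta,\nu)=\int\bigl(J_\theta(x)-x^2/2\bigr)\,d(\nu-\mu)(x).
\]
Delete a proportion $\delta$ of the vertices and replace them by vertices with weight distribution $\nu$; that is, pass to $\mu_\delta=(1-\delta)\mu+\delta\nu$. If $\theta_\delta$ attains the minimum in $\Phi(\mu_\delta)$, then
\[
\Phi(\mu)\ge\Phi(\mu_\delta)\ge\Phi(\mu)+\delta F(\theta_\delta,\nu)-O(\delta^2).
\]
As $\delta\to0$, every limit point of $\theta_\delta$ lies in $\Theta$. So $\min_{\theta\in\Theta}F(\theta,\nu)\le0$ for every $\nu$. The function $F$ is affine in $\nu$, and it is convex in $\theta\in\Theta$ because $\int J_\theta\,d\mu$ is constant there. By Theorem~\ref{sion}, a single $\theta\in\Theta$ satisfies $F(\theta,\nu)\le0$ for all $\nu$.

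For this $\theta$, every $x\in\supp\mu$ maximizes $J(x)-x^2/2$ on $[-2,2]$. Since $J$ is $1$-Lipschitz, we get $|x|\le1$. Since $J$ is convex, it is differentiable at $x$ with $J'(x)=x$, which gives (ii). Thus $\PP(Y=0)=0$, and as $\theta$ is a median of $S$, we have $\E X=\E\sgn Y=0$. It follows that $\E J(X)=\E|Y|=\E[S\sgn Y]=s$. This determines the constant in (i), and it shows that $W/2=\Phi(\mu)\ge w/2$. Claim~1 is proved.

\medskip
Define
\[
\tau=\frac{\E X^3}W,\qquad\eta=1-W-\tau,\qquad\gamma=s+\theta-\frac{1+W}2,\qquad\zeta=3s-W-2,\qquad a=\sqrt{W/w}\ge1.
\]
Reflecting $\mu$ if necessary, we may assume that $\tau\ge0$. Lemma~\ref{const} gives $\zeta>0.0793$. Claim~1(i) and $J(1)\ge\E(Y'+1)=1-\theta$ give $\gamma\ge0$. For $x\in\supp\mu$, Claim~1 can be rewritten as
\begin{equation}\label{eq:tail}
\PP(Y'<-x)=\frac{1-x}2,\qquad\E\max\{-Y'-x,0\}=\frac{(1-x)^2}4+\frac\gamma2.
\end{equation}
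Taking differences, we find that for all $x<x'$ in $\supp\mu$,
\begin{equation}\label{eq:layer}
\PP(-x'<Y'<-x)=\frac{x'-x}2,\qquad\E[Y'\mid-x'<Y'<-x]=-\frac{x+x'}2.
\end{equation}

\claim2 We have $s<1$ and $\tau^2\ge(8+s)\zeta/2$. In particular, $\tau\ge\tau/a\ge0.587$.

\pclaim2
Let $L(x)=\E[(Y'+x)|Y'+x|]$, so that $L'=2J$. Between two points $x<x'$ of $\supp\mu$, the convex function $J$ lies above its tangents at $x$ and $x'$. Hence
\[
\frac{L(x')-L(x)}2\ge\Bigl(s-\frac W2\Bigr)(x'-x)+\frac{x'^3-x^3}6-\frac{(x'-x)^3}{24}.
\]
With $b=k(\E X^4-W^2)/4$, this yields
\[
\E\bigl[SY|Y|\bigr]=\frac k2\E\bigl[(X-X')(L(X)-L(X'))\bigr]\ge2s^2-sW+b.
\]
Write $f=\sgn Y$. By Claim~1 and independence,
\[
\E[S|Y|]=\frac{s\tau}2,\quad\E[fS]=s,\quad\E[fS^2]=\frac{s\tau}2+\theta s,\quad\E S^3=s\tau,\quad\E S^4=4b+3s^2-2sW.
\]
For $V=|Y|-(S^2+s)/2$ we therefore obtain
\[
\E V^2\le\theta^2-\frac{\theta s\tau}2-\frac{s\zeta}2,\qquad\E[V(f-S)]=-\theta\Bigl(1+\frac s2\Bigr)-\frac{s\tau}4,\qquad\E(f-S)^2=1-s.
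\]
The support of $S$ has at least $k+1$ points, so $S\ne f$ with positive probability, and $s<1$. The Cauchy--Schwarz inequality now gives
\[
\frac{s(1-s)\zeta}2\le-\frac{s(8+s)}4\theta^2-\frac{s(4-s)}4\theta\tau-\frac{s^2\tau^2}{16}\le\frac{s(1-s)}{8+s}\tau^2,
\]
where the last step maximizes over $\theta$. Finally,
\[
\frac{\tau^2}{a^2}\ge\frac{8+s}2\Bigl(3k-1-\frac2W\Bigr)w\ge\frac{8.693}2\cdot0.0793>0.587^2
\]
by Lemma~\ref{const}. Claim~2 is proved.

\claim3 We have $\gamma\le\eta/6$ and $\supp\mu\subseteq[-3/5,1]$.

\pclaim3
Let $u=\max\supp\mu>0$. We first show, without using the sign of $\tau$, that
\begin{equation}\label{eq:var}
s\Bigl(\frac\eta2-\gamma\Bigr)=\Var(Y\mid Y<0)\ge(1+\ell)\gamma u+\frac{(1-\ell^2)u(1-u)}4\qquad(0\le\ell\le1).
\end{equation}
The equality holds because $\E[-Y\mid Y<0]=s+\theta$ and
\[
\E[Y^2\mid Y<0]=\E Y^2-\E[Y|Y|]=s+\theta^2+\theta s-s\tau/2.
\]
If $u=1$, then $\gamma=0$ by \eqref{eq:tail} and the inequality is trivial. Let $u<1$ and condition on $X_1=x<u$. The event $Y<0$ splits into $Y'<-u$ and $-u<Y'<-x$. By \eqref{eq:tail} and \eqref{eq:layer}, these parts have probabilities $(1-u)/2$ and $(u-x)/2$, and the means of $Y$ on them differ by $(1-x)/2+\gamma/(1-u)$. Put $t=(1-u)(1-x)/4$. For every constant $y_0$,
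\[
\E\bigl[(Y-y_0)^2\mathbf 1_{Y<0}\mid X_1=x\bigr]\ge\frac{u-x}2\Bigl(t+\gamma+\frac{\gamma^2}{4t}\Bigr)\ge\frac{u-x}2\bigl((1+\ell)\gamma+(1-\ell^2)t\bigr).
\]
This is also true for $x=u$. Averaging over $x$ and using $\E[(u-X)(1-X)]=u+W\ge u$, we get \eqref{eq:var}.

Expanding $\E[(u-X)(X+W/u)^2]\ge0$ gives $u\ge\tau+W/u\ge\tau+W$. We distinguish two cases.

\medskip
\textbf{Case 1.} $s\ge3/4$.
\medskip

Put $d=s-W<1$. If $d\le0.587$, then $\tau\ge d$. Otherwise $\zeta\ge d-1/2$, and Claim~2 gives $\tau^2\ge4.375(d-1/2)\ge d^2$. In either event $u\ge s$, and \eqref{eq:var} with $\ell=1$ gives $\gamma\le\eta/6$.

\medskip
\textbf{Case 2.} $s<3/4$.
\medskip

With $\ell=1/2$, inequality \eqref{eq:var} gives $s(\eta/2-\gamma)\ge\frac32\min\{\gamma,u/8\}$. Here $u/8>0.073$ and $\eta\le0.413$. If $\gamma\ge0.073$, then the left side is below $0.101$ and the right side is above $0.109$, which is impossible. Hence $s(\eta/2-\gamma)\ge\frac32\gamma\ge2s\gamma$, and again $\gamma\le\eta/6$.

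\medskip
Now put $v=-\min\supp\mu$ and $y=1-s-\gamma$. Apply \eqref{eq:var} with $\ell=1$ to the reflection of $\mu$, for which $\theta$ and $\tau$ change sign. We get
\[
2v(y+\zeta)\le\Var(Y\mid Y>0)=s\bigl(2(1-s)+\gamma-\eta/2\bigr)\le2sy.
\]
Thus $y\ge0$. Since $s\le1-y$, it follows that $v\le y(1-y)/(y+0.079)$. This is below $3/5$, because $y^2-0.4y+0.0474>0$. Claim~3 is proved.

\claim4 We have $\displaystyle k\int_0^\infty N_X(c)Z_X(c)^{-k-1}e^{-\theta c}\,dc\le1$.

\pclaim4
Let $\PP_c$ and $\E_c$ refer to independent variables with law $e^{-cx}\mu(dx)/Z_X(c)$, and let $G_c(x)=\PP_c(Y'<-x)$. Differentiation gives
\[
\frac d{dc}\PP_c(Y<0)=\frac k2\,\E_c\bigl[(X'-X)(G_c(X)-G_c(X'))\bigr].
\]
For $x<x'$ in $\supp\mu$, Jensen's inequality and \eqref{eq:layer} give
\[
G_c(x)-G_c(x')=\frac{\E\bigl[e^{-c(Y'+\theta)}\mathbf 1_{-x'<Y'<-x}\bigr]}{Z_X(c)^{k-1}}\ge\frac{x'-x}2\cdot\frac{e^{c(x+x')/2-\theta c}}{Z_X(c)^{k-1}}.
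\]
So the derivative is at least $\frac k2N_X(c)Z_X(c)^{-k-1}e^{-\theta c}$. As $\PP_c(Y<0)$ starts at $1/2$ and never exceeds $1$, Claim~4 follows.

\medskip
Let $T=p+qX/a$. Then $\E T=\E T^2=p$, and $0\le1-T\le8q/5$ by Claim~3. In the notation of Lemma~\ref{integral},
\[
\varepsilon=q^2(1-w-\tau/a),\qquad\text{so}\qquad q^2\eta\le\varepsilon\le q^2(0.413-w).
\]
After the substitution $c\mapsto qc/a$, Claim~4 reads
\[
\frac{ak}q\int_0^\infty N_T(c)Z_T(c)^{-k-1}e^{-q(\theta/a+kw)c}\,dc\le1.
\]
Since $a\ge1$ and $\gamma\ge0$,
\[
\frac\theta a=\frac\gamma a-\Bigl(k-\frac12\Bigr)wa+\frac1{2a}\le\frac\eta6-kw+\frac{1+w}2.
\]
Hence $q(\theta/a+kw)\le1/2+\gamma_0$, and Lemma~\ref{integral} forces $\varepsilon=0$. Thus $T$ takes only the values $0$ and $1$, which means that $X/a$ has law $\mu_+$. As $X\le1$, we conclude that $a=1$ and $\mu=\mu_+$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{integral}]
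We shall bound the integrand from below by a derivative. Write $h=c/2$ and $z=e^{-h}$. Let $\xi$ have the law of $1-T$ under the probability measure with density $T^2/p$. Then $0\le\xi\le8q/5$ and $\E\xi=\varepsilon$. Put
\begin{equation}\label{eq:split}
D_j(c)=\varepsilon P_j(c)+\E R_j^\xi(c)\ge0\qquad(j=0,1,2),
\end{equation}
so that $D_0(c)=e^{-c}\E(e^{c\xi}-1)$ and $D_{j+1}(c)=\int_0^cD_j$. From now on, $D_j$ stands for $D_j(c)$ and $d_j$ for $D_j(h)$.

We have $Z_T''=pe^{-c}+pD_0$, $Z_T(0)=1$ and $Z_T'(0)=-p$. Therefore $Z_T=Z_0+pD_2$, where $Z_0=q+pe^{-c}$. Since $N_T(c)=Z_T(h)Z_T''(h)-Z_T'(h)^2$,
\begin{equation}\label{eq:N}
\frac{N_T(c)}{pqz}=1+e^hd_0+w(d_0+2d_1+d_2)+we^h(d_0d_2-d_1^2).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
d_1^2\le\E\int_0^he^{-2u}(e^{2u\xi}-1)\,du\cdot\E\int_0^h\tanh\frac{u\xi}2\,du\le\frac{\varepsilon h^2}8D_1.
\end{equation}
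Set
\[
\kappa=\frac1{96}+\frac1{8(k+1)},\qquad A=0.694+1.347w,\qquad M=1.232-0.677w.
\]
The function $(0.413-w)/(1+w)^2$ is convex on $[0,0.26]$, so checking the endpoints gives $\varepsilon\le0.413-1.21w$. Also $\gamma_0c=(1+w)\varepsilon h/3\le0.42\varepsilon h$. By Lemma~\ref{calc}(iv),
\begin{equation}\label{eq:M}
1+\gamma_0c-\varepsilon h^2e^h/96\le1+0.56\varepsilon\le M.
\end{equation}

\claim5 For every $c>0$,
\[
e^hd_0+w(d_0+2d_1+d_2)\ge\gamma_0c(1+1.62\gamma_0)+2\kappa\varepsilon h+M(A+0.312z^2)D_1+1.06Mwz^2D_2.
\]

\pclaim5
We substitute \eqref{eq:split} and compare the two kinds of terms separately.

First take the terms not involving $R_j^\xi$, and divide them by $\varepsilon h$. The left side becomes $1+w$. On the right side, $(1+w)\gamma_0\le(0.413-w)/6$ gives
\[
\frac{\gamma_0c(1+1.62\gamma_0)}{\varepsilon h}\le\frac{1+w}3+0.09(0.413-w)\le0.3706+0.244w.
\]
Lemma~\ref{calc}(i)--(iii) gives
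\[
\frac{(A+0.312z^2)P_1(c)+1.06wz^2P_2(c)}h\le0.694\cdot0.65+(1.347\cdot0.6+1.06\cdot0.0862)w\le0.452+0.9w.
\]
So the right side is at most $0.9275+1.047w-0.609w^2+2\kappa$, and we need
\[
2\kappa\le0.0725-0.047w+0.609w^2.
\]
This quadratic always exceeds $0.071$, which suffices for $k\ge4$, where $2\kappa\le17/240$. For $k=3$ it exceeds $0.1$, while $2\kappa=1/12$.

Next fix a value $\sigma\le8q/5$ of $\xi$. We must show that
\[
(1+wz)\psi(\sigma h)+2wR_1^\sigma(h)+wR_2^\sigma(h)\ge M(A+0.312z^2)R_1^\sigma(c)+1.06Mwz^2R_2^\sigma(c).
\]
By Lemma~\ref{psi}(ii), the last term is at most $2wR_1^\sigma(h)$. Since $q\le1-w/1.26$, Lemma~\ref{psi}(i) applies with $B=0.938-0.159w$, and $MB\le1.156-0.8w$. It is therefore enough to prove that
\[
(1.156-0.8w)\bigl(A+0.312\min\{z^2,1/2\}\bigr)\le1+wz\qquad(0\le z\le1).
\]
By convexity, we only need to check $z=0$ and $z=1/\sqrt2$. For $0\le w\le0.26$, the left side at these points is at most
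\[
0.803+1.002w-1.077w^2<1\qquad\text{and}\qquad0.983+0.878w-1.077w^2<1+0.7w,
\]
respectively. Claim~5 is proved.

\medskip
Define
\[
Q=2-Z_0^{-k},\qquad\Lambda=e^{-\gamma_0c}(Z_0/Z_T)^{k+1},\qquad U=1+\gamma_0c-\kappa\varepsilon h^2e^h.
\]
All three functions equal $1$ at $c=0$. Since $\varepsilon>0$, the function $U$ has a first positive zero $c_1$. Let $\omega=-Q'=kpz^2Z_0^{-k-1}$. The integrand in the lemma, including the factor $k/q$, equals $\omega\Lambda N_T/(pqz)$ and is positive. Thus it suffices to prove that
\begin{equation}\label{eq:goal}
-\frac{(Q\Lambda U)'}{\omega\Lambda}\le\frac{N_T}{pqz}\qquad\text{on }[0,c_1].
\end{equation}

Let $r=(1+1/k)\bigl((1+wz^2)^k-1\bigr)/z^2$ and $\Gamma=Q/\omega=rZ_0/((k+1)p)$. Both are polynomials in $z^2$ with nonnegative coefficients, and hence convex and increasing in $z^2$. Their values at $z=0$ and $z=1$, together with Lemma~\ref{const}, give
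\begin{equation}\label{eq:r}
(k+1)w\le r\le A+0.312z^2,\qquad r\le1.06(1+wz^2),\qquad\Gamma\le1+0.62z^2.
\end{equation}
Here we used $(1+1/k)(1-kw)\le(1+1/k)(0.307-0.24/k)\le0.312$. Moreover,
\[
\Bigl(\ln\frac{Z_T}{Z_0}\Bigr)'=\frac p{Z_T}\Bigl(D_1+\frac{wz^2D_2}{1+wz^2}\Bigr)\qquad\text{and}\qquad Z_T\ge Z_0.
\]
On $[0,c_1]$ we have $0\le U\le M$, and consequently
\[
-\frac{(Q\Lambda U)'}{\omega\Lambda}\le U+\Gamma(\gamma_0U-U')+UrD_1+1.06Mwz^2D_2.
\]
As $e^h(1-h/2)+0.62e^{-h}(1+h/2)\le e/2+0.62<2$,
\[
U+\Gamma(\gamma_0U-U')\le1+\gamma_0c+\Gamma\gamma_0^2c+\kappa\varepsilon he^h\bigl(\Gamma(1+h/2)-h\bigr)\le1+\gamma_0c(1+1.62\gamma_0)+2\kappa\varepsilon h.
\]
Finally, \eqref{eq:CS}, \eqref{eq:M} and \eqref{eq:r} show that
\[
UrD_1+we^hd_1^2\le\Bigl(U+\frac{\varepsilon h^2e^h}{8(k+1)}\Bigr)rD_1\le M(A+0.312z^2)D_1.
\]
The last three displays, Claim~5 and \eqref{eq:N} together give \eqref{eq:goal}.
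\end{proof}

\section{Proof of Theorem~\ref{main}}
In this section, asymptotic notation refers to sequences of $k$-graphs with $n\to\infty$. Let $I(H)=|H|^2-2\dpr(H)$ be the number of ordered pairs of intersecting edges, equal edges included. Then
\begin{equation}\label{eq:I}
\sum_vd_H(v)^2-O(n^{2k-2})\le I(H)\le\sum_vd_H(v)^2.
\end{equation}
For $A\subseteq[n]$, let $\mathcal U(A)$ consist of all $k$-sets meeting $A$. We begin with optimal $k$-graphs that are close to such a family. Counting disjoint pairs relative to a union of stars is also the approach of~\cite{DGS}.

\begin{lemma}\label{local}
Let $H$ be optimal with $m\le(\frac12+o(1))\binom nk$ edges. If $|H\triangle\mathcal U(A)|=o(n^k)$ for some $A\subseteq[n]$, then $\dpr(H)=\dpr(L_m)$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $A$ to minimize $|H\triangle\mathcal U(A)|$, and relabel so that $A=[r]$. Write $\mathcal U=\mathcal U(A)$. The bound on $m$ gives $r\le(p+o(1))n$, so
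\[
\Delta:=\binom{n-k-r}{k-1}=\Theta(n^{k-1}).
\]
Let $F=H\setminus\mathcal U$ and $G=\mathcal U\setminus H$. Let $G_1$ consist of the members of $G$ with exactly one vertex in $A$, and let $G_2=G\setminus G_1$. Put $t=\bigl||F|-|G|\bigr|=\bigl|m-|\mathcal U|\bigr|$.

A $k$-set with $j$ vertices in $A$ is disjoint from exactly $u_j=\binom{n-k}k-\binom{n-k-r+j}k$ members of $\mathcal U$. Here $u_0-u_1=\Delta$, and $u_1-u_j\ge\Delta$ for $j\ge2$. Hence
\[
\dpr(H)\ge\dpr(\mathcal U)+u_0|F|-u_1|G|+\Delta|G_2|+\dpr(F)+\dpr(G)-|F||G|.
\]
With $K=2\dpr(\mathcal U)+(m-|\mathcal U|)^2+(m-|\mathcal U|)(u_0+u_1)$, this becomes
\begin{equation}\label{eq:K}
2\dpr(H)-K\ge\Delta\bigl(|F|+|G_1|+3|G_2|\bigr)-I(F)-I(G).
\end{equation}
The same inequality holds for every $k$-graph with $m$ edges, and it is an equality if $G=\emptyset$ or $F=G_2=\emptyset$.

\claim6 For large $n$, we have $|F|+|G|\le\Delta$.

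\pclaim6
Adding a vertex to $A$, or removing one, cannot decrease $|H\triangle\mathcal U(A)|$. So $d_F(v)\le(\frac12+o(1))\Delta$ for all $v$, and $d_{G_1}(v)\le(\frac12+o(1))\Delta$ for $v\in A$. For $v\notin A$,
\[
d_{G_1}(v)\le r\binom{n-r-1}{k-2}\le\bigl((k-1)w+o(1)\bigr)\Delta\le0.7\Delta.
\]
For every $v$,
\[
d_{G_2}(v)\le\binom{n-1}{k-1}-\binom{n-r-1}{k-1}\le(2q-1+o(1))\Delta\le\Delta.
\]

Choose a positive $\delta=o(1)$ with $|F|,|G|\le\delta^3n^k$, and call $v$ \emph{heavy} if $d_G(v)>\delta n^{k-1}$. There are at most $k|G|/(\delta n^{k-1})$ heavy vertices, so at most $k^2\delta|G|$ of all $k$-sets contain two of them. By \eqref{eq:I},
\[
I(G)\le\sum_{e\in G_1}\sum_{v\in e}d_{G_1}(v)+\sum_{e\in G_2}\sum_{v\in e}\bigl(2d_{G_1}(v)+d_{G_2}(v)\bigr)\le0.7\Delta|G_1|+2.4\Delta|G_2|+o(\Delta)|G|.
\]
The same argument gives $I(F)\le(\frac12+o(1))\Delta|F|$. Thus \eqref{eq:K} yields
\begin{equation}\label{eq:lower}
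2\dpr(H)-K\ge(0.3-o(1))\Delta(|F|+|G|).
\end{equation}

We compare $H$ with a $k$-graph $H'$ of the same size. If $m\ge|\mathcal U|$, let $H'=L_m$. Otherwise, delete from $\mathcal U$ exactly $t$ sets having one vertex in $A$, exhausting the vertices of $A$ one at a time. There are enough such sets, because $|G_1|\le\frac r2\binom{n-r}{k-1}$ and $|G_2|\le\min\{r^2n^{k-2},\delta^3n^k\}\le\delta^{3/2}rn^{k-1}$. In both cases the $t=o(n^k)$ added or deleted sets split into stars of sizes $x_1,x_2,\dots$, all but the last of which are $(1+o(1))\Delta$. By the equality case of \eqref{eq:K},
\[
2\dpr(H')-K\le\sum_ix_i(\Delta-x_i)\le\Delta^2/4+o(\Delta)t.
\]
Since $H$ is optimal, \eqref{eq:lower} gives $|F|+|G|\le(\frac56+o(1))\Delta$. Claim~6 is proved.

\medskip
By \eqref{eq:K} and Claim~6,
\[
2\dpr(H)-K\ge|F|(\Delta-|F|)+|G|(\Delta-|G|)\ge t(\Delta-t).
\]
As $t\le\Delta$, the family $L_m$ arises from $\mathcal U$ by adding $t$ sets with least element $r+1$, or by deleting $t$ sets with least element $r$. Hence $2\dpr(L_m)-K=t(\Delta-t)$, and so $L_m$ is optimal.
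\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The Kneser graph is regular, so a $k$-graph is optimal if and only if its complement is. The complement of $L_m$ is isomorphic to $C_{\binom nk-m}$. It therefore suffices to consider a sequence of optimal $k$-graphs $H$ whose densities tend to some $\alpha\in[0,1/2]$. We show that along a subsequence either $L_m$ is optimal, or $\alpha=1/2$ and $C_m$ is optimal. This rules out a sequence of counterexamples to either assertion of the theorem.

If $\alpha=0$, apply Lemma~\ref{local} with $A=\emptyset$. Suppose that $\alpha>0$. Let $D$ be the complement of $H$, and put $\beta=1-\alpha$. Comparing the optimal $k$-graph $D$ with $C_{|D|}$ and using \eqref{eq:I}, we get
\begin{equation}\label{eq:deg}
\sum_vd_D(v)^2\ge\bigl(\beta^{2-1/k}-o(1)\bigr)\,n\binom{n-1}{k-1}^2.
\end{equation}
Add isolated vertices to $D$ until it has $n'=\lceil(2\beta)^{1/k}n\rceil$ vertices. Choose $v_1,\dots,v_k\in[n']$ independently and uniformly. Let $f=-1$ if $\{v_1,\dots,v_k\}\in D$, and $f=1$ otherwise. Give each vertex the weight
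\[
x(v)=\E[f\mid v_1=v]=1-\frac{2(k-1)!\,d_D(v)}{n'^{\,k-1}}\in[-1,1].
\]
Let $\mu_n$ be the law of $x(v_1)$, and let $S=\sum_ix(v_i)$. By the choice of $n'$ and \eqref{eq:deg}, we have $\E f=o(1)$ and $\E x(v_1)^2\ge w-o(1)$. Uniformly for $|\theta|\le k$,
\begin{equation}\label{eq:dual}
\E|S-\theta|\ge\E[f(S-\theta)]=k\E x(v_1)^2+o(1).
\end{equation}
Hence $\Phi(\mu_n)\ge w/2-o(1)$. By Lemma~\ref{two}, we may pass to a subsequence along which $\mu_n$ converges weakly to $\mu_+$ or to $\mu_-$.

Take $\theta=\pm\bigl((1+w)/2-kw\bigr)$ accordingly. Both sides of \eqref{eq:dual} tend to $kw$, and $|S-\theta|>1/4$ with probability $1-o(1)$. It follows that $f=\sgn(S-\theta)$ with probability $1-o(1)$. Let $B=\{v:x(v)<0\}\subseteq[n]$.

\medskip
\textbf{Case 1.} $\mu_n\to\mu_+$.
\medskip

Then $D$ differs from $\binom Bk$ in $o(n^k)$ edges, that is, $|H\triangle\mathcal U([n]\setminus B)|=o(n^k)$. By Lemma~\ref{local}, $L_m$ is optimal.

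\medskip
\textbf{Case 2.} $\mu_n\to\mu_-$.
\medskip

The added vertices have weight $1$, and $\mu_-$ has no mass at $1$. So $n'=n+o(n)$ and $\alpha=\beta=1/2$. Moreover, $|D\triangle\mathcal U(B)|=o(n^k)$. Lemma~\ref{local} shows that $L_{|D|}$ is optimal, and hence so is $C_m$.
\end{proof}

\end{document}
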